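\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\push}{\mathord{\ulcorner}}
\newcommand{\mat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\hhom}{\mathsf{hom}}
\DeclareMathOperator{\Hocolim}{Hocolim}

\begin{document}

\title{Octahedra, additivity, and rotation in stable derivators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, starting from the axioms, that the values of a stable derivator are canonically triangulated and that exact morphisms, restrictions, and homotopy Kan extensions induce exact functors. The octahedron axiom is established first, in any strong pointed derivator. Additivity then follows from the octahedron of a retraction. The rotation axiom, including its sign, follows from the octahedron of the factorization of a morphism through its graph.
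\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction and plan}

A derivator in the sense of Heller \cite{heller} and Grothendieck \cite{grothendieck} is stable if it has a zero object, if its Cartesian and coCartesian squares agree, and if morphisms can be lifted to coherent diagrams. These conditions mention neither sums of morphisms nor signs. Nevertheless, they force every value of the derivator to be a triangulated category, and all restriction and homotopy Kan extension functors to be exact. This theorem goes back to Franke \cite{franke} and Maltsiniotis \cite{maltsiniotis}, and its standard proof is due to Groth \cite{groth}.

Most of the effort in that proof is spent on the minus sign. Biproducts are first read off from a $3\times3$ diagram. To obtain negatives, one organizes the powers of a loop object into a functor on finite sets, verifies a Segal condition, proves that concatenation of loops is associative, and computes an action of the symmetric group on three letters. It turns out that transposing the square which defines a loop object induces $-\id$. This fact and a second diagram give the rotation axiom. The octahedron axiom comes last and needs a third diagram, with thirteen entries. The later accounts \cite{gps,grothrahn} rely on this proof. Lurie's proof for stable $\infty$-categories \cite[Section 1.1.2]{HA} also obtains the sign from a transposed square. It takes the group structure from mapping spaces, which are not among the data of a derivator.

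We proceed in the opposite order. The octahedron axiom involves no sums and no signs, so it can be proved first. We do this with a diagram of eight entries in which no suspension occurs, and then apply the result to two compositions.
\begin{itemize}
\item[i)] The octahedron of $X\to X\sqcup Y\xrightarrow{(1\ f)}X$ contains a coCartesian square. By stability this square is Cartesian, which shows that $\mat{1&f\\0&1}\colon X\sqcup Y\to X\times Y$ is invertible. For $f=0$ we get biproducts, and for $f=1$ we get negatives.
\item[ii)] The octahedron of $X\xrightarrow{\mat{1\\f}}X\oplus Y\to Y$ has the rotated triangle of $f$ as its fourth triangle. The sign appears because the cokernel of $\mat{1\\f}$ is $(-f\ \ 1)$.
\end{itemize}
Thus the calculus of loops disappears, no automorphism of a suspension has to be identified, and one small diagram replaces three. The suspension functor and the distinguished triangles are the same as in \cite{groth}, and so are the hypotheses.

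Several ingredients are borrowed. The closest precedent for ii) is due to Nakaoka and Palu \cite[Proposition 3.22]{np}, who deduce the rotation axiom from the axioms of an extriangulated category whose extension groups are $\hhom(-,\Sigma-)$ for a self-equivalence $\Sigma$. They verify the extriangulated axioms for exact quasi-categories in \cite{np2}. In both papers additivity is an assumption, and the axioms include a dual octahedron axiom, which we do not need. A change of splitting also produces the sign in Happel's treatment of Frobenius categories \cite[Chapter I]{happel}. Testing additivity on the matrix $\mat{1&1\\0&1}$ is common in higher category theory; see, e.g., \cite[Section 2.1]{jasso}. Our eight-entry diagram comes from Waldhausen's $S_\bullet$-construction \cite{waldhausen}, and we extract the octahedron from it by naturality of connecting morphisms, as Schwede does for cofibration categories \cite[Appendix A]{schwede}. The lifting of a composable pair is Groth's argument. The redundancy of one half of the rotation axiom is well known \cite{may,fritz}. What we contribute is the reduction of both additivity and rotation to the two octahedra above.

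In Section \ref{sec_der}, we derive the few facts about homotopy Kan extensions that are needed. They are all known (see \cite{groth} and \cite[Section 4]{gps}), but we include proofs so that no result on derivators has to be quoted. In Section \ref{sec_pointed}, we construct the distinguished triangles of a pointed derivator and establish the octahedron axiom (Proposition \ref{prop_octa}). Section \ref{sec_stable} contains the additivity (Proposition \ref{prop_additive}), the main theorem (Theorem \ref{thm_main}), and the exactness statements (Proposition \ref{prop_exact} and Corollary \ref{cor_exact}).

Two remarks on conventions. First, stable derivators are strong by definition, as in \cite{groth}. Second, the axioms of a (pointed) derivator are invariant under passing from $\DD$ to $J\mapsto\DD(J^{\op})^{\op}$, so we may use the dual of any statement about them.

\section{Derivators}\label{sec_der}

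\subsection{Basic definitions}

We write $e$ for the terminal category, $p$ for any functor to $e$, and $[n]$ for the poset $0<\dots<n$. Consider a strict $2$-functor $\DD\colon\mathsf{Cat}^{\op}\to\mathsf{CAT}$. It sends a functor $u\colon J\to K$ to $u^\ast\colon\DD(K)\to\DD(J)$ and a transformation $u\to v$ to a transformation $u^\ast\to v^\ast$. The restrictions of $X\in\DD(K)$ to an object $k$ and to a subcategory $A$ are denoted by $X_k$ and $X|_A$. The objects $X_k$ form the \emph{underlying diagram} $K\to\DD(e)$ of $X$.

Let $Y\in\DD(J)$ and $X\in\DD(K)$. We call a morphism $\varphi\colon Y\to u^\ast X$ \emph{universal} if
$$\hhom(X,X')\longrightarrow\hhom(Y,u^\ast X'),\qquad\psi\longmapsto u^\ast\psi\circ\varphi,$$
is bijective for all $X'\in\DD(K)$. If $u^\ast$ has a left adjoint $u_!$, this says that the adjoint $u_!Y\to X$ of $\varphi$ is invertible. When $K=e$, we call $\varphi$ a \emph{cocone} on $Y$ with vertex $X$.

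For $k\in K$, let $J_{/k}$ be the category of pairs $(j,u(j)\to k)$, with projection $\pr\colon J_{/k}\to J$. The tautological transformation $u\circ\pr\to k\circ p$ turns every $\varphi\colon Y\to u^\ast X$ into a cocone
$$\varphi^k\colon\ \pr^\ast Y\xrightarrow{\pr^\ast\varphi}\pr^\ast u^\ast X\longrightarrow p^\ast X_k.$$
In this language the usual axioms read as follows.

\begin{definition}
The $2$-functor $\DD$ is a \emph{derivator} if the following hold.
\begin{itemize}
\item[(Der1)] The functors $\DD(J_1\sqcup J_2)\to\DD(J_1)\times\DD(J_2)$ are equivalences, and $\DD(\emptyset)$ has an object.
\item[(Der2)] A morphism $f$ of $\DD(J)$ is invertible as soon as all $f_j$ are.
\item[(Der3)] Every $u^\ast$ has a left adjoint $u_!$ and a right adjoint $u_\ast$.
\item[(Der4)] For each unit $\eta\colon Y\to u^\ast u_!Y$, all cocones $\eta^k$ are universal. The dual statement holds for the counits $u^\ast u_\ast Y\to Y$.
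\end{itemize}
A derivator is \emph{strong} if, for all $J$, the functor $\DD([1]\times J)\to\DD(J)^{[1]}$, $X\mapsto(X_0\to X_1)$, is full and essentially surjective.
\end{definition}

From now on $\DD$ is a derivator. By (Der1), the diagonal functor of $\DD(\emptyset)$ is essentially surjective and full, so $\DD(\emptyset)\simeq e$. Hence a cocone of shape $\emptyset$ is universal exactly when its vertex is initial. Similarly, universal cocones of shape $e$ are isomorphisms, and those of shape $e\sqcup e$ are coproduct diagrams in $\DD(e)$. Applying (Der3) to $\emptyset\to J$ and $J\sqcup J\to J$, we see that $\DD(J)$ has finite coproducts and products. Every $u^\ast$ preserves them, since it has both adjoints.

\subsection{Recognizing homotopy Kan extensions}

The results of this section rest on the next two observations.

\begin{lemma}\label{lem_pointwise}
A morphism $\varphi\colon Y\to u^\ast X$ is universal if and only if all cocones $\varphi^k$ are.
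\end{lemma}
\begin{proof}
Let $\psi\colon u_!Y\to X$ be adjoint to $\varphi$. Then $\varphi^k=p^\ast\psi_k\circ\eta^k$. By (Der4), $\varphi^k$ is universal if and only if $\psi_k$ is invertible. Now use (Der2).
\end{proof}

\begin{lemma}\label{lem_restrict}
Let $r\colon A\to B$ be a functor and let $X\in\DD(B)$. Suppose that $r$ is a right adjoint, or that $\id\colon r^\ast X\to r^\ast X$ is universal. Then $r^\ast$ maps the cocones on $X$ bijectively to the cocones on $r^\ast X$ with the same vertex. In particular, a cocone $c$ on $X$ is universal if and only if $r^\ast c$ is.
\end{lemma}
\begin{proof}
In the second case this is the definition of universality, with $X'=p^\ast W$. In the first case let $l$ be left adjoint to $r$, with counit $\epsilon$. By $2$-functoriality, $r^\ast$ is left adjoint to $l^\ast$ with counit $\epsilon^\ast$. We have $l^\ast p^\ast W=p^\ast W$, and $\epsilon^\ast$ is the identity on $p^\ast W$. So the adjunction bijection $\hhom(X,l^\ast p^\ast W)\to\hhom(r^\ast X,p^\ast W)$ is $c\mapsto r^\ast c$.
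\end{proof}

We mostly apply this to posets. Subsets carry the induced order. A subset $A\subseteq B$ is \emph{reflective} if the inclusion is a right adjoint, i.e., if for each $b\in B$ there is a least element of $A$ above $b$. If $X\in\DD(B)$ and $b$ is an upper bound of $A$, the inequalities $a\leq b$ induce a cocone $X|_A\to p^\ast X_b$. We write
$$X_b=\Hocolim_AX$$
to express that \emph{this} cocone is universal. Note that it restricts to the corresponding cocone for any subset of $A$.

\begin{lemma}\label{lem_induced}
Let $u\colon A\to B$ be the inclusion of a subset of a poset. Call $X\in\DD(B)$ \emph{induced from} $A$ if it belongs to the essential image of $u_!$. Restriction is an equivalence from the full subcategory of these objects to $\DD(A)$, with inverse $u_!$. Moreover, the following are equivalent.
\begin{itemize}
\item[i)] $X$ is induced from $A$.
\item[ii)] The morphism $\id\colon u^\ast X\to u^\ast X$ is universal.
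\item[iii)] $X_b=\Hocolim_{A_{\leq b}}X$ for all $b\in B-A$.
\end{itemize}
\end{lemma}
\begin{proof}
For $a\in A$, the subset $\{a\}$ is reflective in $A_{/a}=A_{\leq a}$. So for any $\varphi\colon Y\to u^\ast X$, the cocone $\varphi^a$ is universal if and only if $\varphi_a$ is invertible (Lemma \ref{lem_restrict}). By (Der4) and (Der2) the unit is therefore invertible, i.e., $u_!$ is fully faithful. This gives the first claim. It also shows that i) holds if and only if the counit $u_!u^\ast X\to X$ is invertible, which is ii). Finally, ii) and iii) are equivalent by Lemma \ref{lem_pointwise}, because for $\varphi=\id$ the conditions at points of $A$ hold automatically.
\end{proof}

For a small category $M$, put $\DD^M(J)=\DD(M\times J)$. A subscript $m\in M$ denotes restriction to $\{m\}\times J$.

\begin{proposition}\label{prop_shift}
Let $u\colon J\to K$ be a functor. A morphism $\varphi\colon Y\to(\id_M\times u)^\ast X$ is universal if and only if $\varphi_m\colon Y_m\to u^\ast X_m$ is universal for all $m\in M$. Moreover, $\DD^M$ is a derivator, and it is strong if $\DD$ is.
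\end{proposition}
\begin{proof}
We have $(M\times J)_{/(m,k)}\cong M_{/m}\times J_{/k}$. The terminal object of $M_{/m}$ defines a right adjoint $J_{/k}\to M_{/m}\times J_{/k}$, along which $\varphi^{(m,k)}$ restricts to $(\varphi_m)^k$. So the first claim follows from Lemmas \ref{lem_pointwise} and \ref{lem_restrict}.

Strongness and (Der1)--(Der3) pass directly to $\DD^M$. For (Der4), let $\eta$ be a unit for $u$ in $\DD^M$. Each $\eta_m$ is universal, and hence so is $(\eta_m)^k=(\eta^k)_m$. By the first claim for $p\colon J_{/k}\to e$, the cocone $\eta^k$ is universal in $\DD^M$. The other half of (Der4) is dual.
\end{proof}

\subsection{coCartesian squares}

We abbreviate a point $(i,j)$ of $[m]\times[n]$ to $ij$ and draw $i$ horizontally. Let $\square=[1]\times[1]$ and $\push=\square-\{11\}$. An object $X\in\DD(\square)$ is \emph{coCartesian} if it is induced from $\push$, that is, if $X_{11}=\Hocolim_{\push}X$. \emph{Cartesian} squares are defined dually. Both conditions are symmetric in the two coordinates, so the next lemma also holds with rows and columns interchanged.

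\begin{lemma}\label{lem_squares}
\leavevmode
\begin{itemize}
\item[i)] Suppose the left square of $X\in\DD([2]\times[1])$ is coCartesian. Then the right square is coCartesian if and only if the outer one is.
\item[ii)] If $X\in\DD(\square)$ is coCartesian and $X_{00}\to X_{10}$ is invertible, then so is $X_{01}\to X_{11}$.
\item[iii)] If $X\in\DD(\square)$ is coCartesian and $X_{00}$ is initial, then $X_{10}\to X_{11}\leftarrow X_{01}$ is a coproduct diagram.
\end{itemize}
\end{lemma}
\begin{proof}
In each case we shrink the shape of a cocone by means of Lemmas \ref{lem_restrict} and \ref{lem_induced}.

i) Consider the inclusions
$$\{00,20,01\}\ \subset\ A=\{00,10,20,01\}\ \subset\ B=A\cup\{11\}\ \supset\ \{10,20,11\}.$$
The first is reflective via $10\mapsto20$, and the last via $00\mapsto10$, $01\mapsto11$. Since $A_{\leq11}=\push$, the hypothesis says that $X|_B$ is induced from $A$. Hence the condition $X_{21}=\Hocolim X$ is the same for all four shapes.

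ii) Here $X|_{\push}$ is induced from $\{00,01\}$, in which $\{01\}$ is reflective. Thus $X_{11}=\Hocolim_{\{01\}}X$.

iii) Here $X|_{\push}$ is induced from $\{10,01\}$. Thus $X_{11}=\Hocolim_{\{10,01\}}X$.
\end{proof}

\section{Pointed derivators}\label{sec_pointed}

\subsection{Suspensions and distinguished triangles}

In this section $\DD$ is \emph{pointed}, i.e., $\DD(e)$ has a zero object. The diagrams we have to construct all live on subsets of the poset $P=[2]\times[2]-\{02\}$, drawn on the left. On the right we list four embeddings $\square\to P$ by their values at $00,10,01,11$.
$$
\vcenter{\xymatrix@-0.8pc{
00\ar[r]\ar[d]&10\ar[r]\ar[d]&20\ar[d]\\
01\ar[r]&11\ar[r]\ar[d]&21\ar[d]\\
&12\ar[r]&22}}
\qquad\qquad
\begin{aligned}
q_1&=(00,10,01,11)\\
q_3&=(00,20,01,21)\\
q_2&=(10,20,12,22)\\
q_4&=(11,21,12,22)
\end{aligned}
$$
The numbering anticipates the octahedron axiom. Observe that $q_1\leq q_3\leq q_2\leq q_4$ pointwise.

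\begin{definition}
Each row of the following table defines a full subcategory of $\DD(B)$. It consists of the objects which vanish on $N$ and whose restrictions along the listed squares are coCartesian. We call $I$ the \emph{base}.
$$
\begin{array}{l|c|c|c|c}
&B&N&\text{squares}&I\\ \hline
\text{\emph{suspension squares}}&\square&10,\ 01&q_1&00\\
\text{\emph{cofiber squares}}&\square&01&q_1&00,\ 10\\
\text{\emph{cofiber sequences}}&[2]\times[1]&20,\ 01&q_1,\ q_3&00,\ 10\\
\text{\emph{staircases}}&P&01,\ 12&q_1,\ q_3,\ q_2&00,\ 10,\ 20
\end{array}
$$
\end{definition}

\begin{proposition}\label{prop_base}
In all four cases, restriction to the base is an equivalence onto $\DD(I)$. An inverse is $u_!j_\ast$, where $j\colon I\to I\cup N$ and $u\colon I\cup N\to B$ are the inclusions.
\end{proposition}
\begin{proof}
Put $A=I\cup N$. The points $b\in B-A$ are the last vertices of the listed squares, and the other three vertices of such a square form a reflective subset of $A_{\leq b}$. Indeed, for $b=11$ they are all of $A_{\leq b}$; for $b=21$ use $10\mapsto20$; and for $b=22$ use $00\mapsto10$, $01\mapsto12$. By Lemmas \ref{lem_restrict} and \ref{lem_induced}, the listed squares of $X$ are all coCartesian if and only if $X$ is induced from $A$. So $u^\ast$ is an equivalence from our subcategory to the objects of $\DD(A)$ which vanish on $N$.

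No element of $I$ lies above an element of $N$. By the dual of Lemma \ref{lem_induced}, the objects vanishing on $N$ therefore form the essential image of $j_\ast$, and $j^\ast$ is an equivalence from them to $\DD(I)$.
\end{proof}

The \emph{suspension functor} is $\Sigma X=(u_!j_\ast X)_{11}$, formed with the first row of the table. For a suspension square $S$, the canonical isomorphism $S\cong u_!j_\ast S_{00}$ gives an isomorphism
$$\theta_S\colon S_{11}\longrightarrow\Sigma S_{00},$$
which is natural in $S$. The outer square $S$ of a cofiber sequence $R$ is a suspension square. So $R$ functorially determines a triangle
$$R_{00}\longrightarrow R_{10}\longrightarrow R_{11}\longrightarrow\Sigma R_{00},$$
whose last morphism is $R_{11}\to R_{21}$ followed by $\theta_S$.

\begin{definition}\label{def_dist}
A triangle $X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}\Sigma X$ in $\DD(e)$, also written $(f,g,h)$, is \emph{distinguished} if it is isomorphic to the triangle of a cofiber sequence.
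\end{definition}

Since the cofiber sequences are, up to isomorphism, the objects $u_!j_\ast F$ with $F\in\DD([1])$, these are exactly the triangles used in \cite[Section 4.2]{groth}.

By Proposition \ref{prop_base}, passing to the left square is an equivalence from cofiber sequences to cofiber squares. Hence every cofiber square $Q$ gives a distinguished triangle
$$\Delta(Q)\colon\quad Q_{00}\longrightarrow Q_{10}\longrightarrow Q_{11}\longrightarrow\Sigma Q_{00},$$
whose first two morphisms are those of the underlying diagram. A morphism $\psi\colon Q\to Q'$ of cofiber squares gives a morphism of triangles $(\psi_{00},\psi_{10},\psi_{11})$, and every distinguished triangle is isomorphic to some $\Delta(Q)$.

\subsection{Split triangles and the octahedron axiom}

For the rest of the section, let $\DD$ be strong as well as pointed. We do not yet have an addition of morphisms.

\begin{lemma}\label{lem_fill}
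Every morphism of $\DD(e)$ is the first morphism of a distinguished triangle. Given distinguished triangles $(f,g,h)$ and $(f',g',h')$, every pair $(a,b)$ with $bf=f'a$ extends to a morphism of triangles $(a,b,c)$. If $a$ and $b$ are invertible, then $c$ can be chosen invertible.
\end{lemma}
\begin{proof}
Consider the functor $Q\mapsto(Q_{00}\to Q_{10})$ from cofiber squares to $\DD(e)^{[1]}$. By Proposition \ref{prop_base}, strongness, and (Der2), it is essentially surjective, full, and reflects isomorphisms. Lift the given data along this functor and apply $\Delta$.
\end{proof}

We write $\iota_1,\iota_2$ for the inclusions into $X\sqcup Y$, and $\pi_1=(1\ \ 0)$, $\pi_2=(0\ \ 1)$ for the morphisms from $X\sqcup Y$ to $X$ and $Y$.

\begin{lemma}\label{lem_split}
For all $X,Y\in\DD(e)$ there are distinguished triangles
\begin{gather}
X\xrightarrow{\ \id\ }X\longrightarrow0\longrightarrow\Sigma X,\tag{S0}\label{S0}\\
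X\xrightarrow{\ \iota_1\ }X\sqcup Y\xrightarrow{\ \pi_2\ }Y\longrightarrow\Sigma X,\tag{S1}\label{S1}\\
X\sqcup Y\xrightarrow{\ \pi_2\ }Y\longrightarrow\Sigma X\xrightarrow{\ \Sigma\iota_1\ }\Sigma(X\sqcup Y).\tag{S2}\label{S2}
\end{gather}
\end{lemma}
\begin{proof}
Let $(f,g,h)$ be the triangle of a cofiber sequence $R$. Both small squares of $R$ are coCartesian by Lemma \ref{lem_squares} i). Part ii) of that lemma gives three implications: if $f$ is invertible, then $R_{11}=0$; if $R_{00}=0$, then $g$ is invertible; and if $R_{10}=0$, then $h$ is invertible. Together with Lemma \ref{lem_fill}, this shows that \eqref{S0} and the triangles
$$0\longrightarrow Y\xrightarrow{\id}Y\longrightarrow\Sigma0,\qquad\qquad X\longrightarrow0\longrightarrow\Sigma X\xrightarrow{\id}\Sigma X$$
are distinguished.

The coproduct of two cofiber squares is a cofiber square, because evaluations and homotopy left Kan extensions preserve coproducts. Applying $\Delta$ to the two inclusions, we see that for distinguished $(f,g,h)$ and $(f',g',h')$ the triangle
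$$\bigl(f\sqcup f',\ g\sqcup g',\ (\Sigma\iota_1\circ h\ \ \ \Sigma\iota_2\circ h')\bigr)$$
is distinguished. Now \eqref{S1} is the coproduct of the triangles on $\id_X$ and $0\to Y$, and \eqref{S2} is the coproduct of those on $X\to0$ and $\id_Y$.
\end{proof}

We come to the proposition from which both additivity and rotation will be deduced.

\begin{proposition}\label{prop_octa}
Consider morphisms $X\xrightarrow{f_1}Y\xrightarrow{f_2}Z$ and put $f_3=f_2f_1$. For $i=1,2,3$, let $(f_i,g_i,h_i)$ be any distinguished triangle on $f_i$, with third object $C_i$. Then there is a distinguished triangle
$$C_1\xrightarrow{\ s\ }C_3\xrightarrow{\ t\ }C_2\xrightarrow{\Sigma g_1\circ h_2}\Sigma C_1$$
such that
$$sg_1=g_3f_2,\qquad h_3s=h_1,\qquad tg_3=g_2,\qquad h_2t=\Sigma f_1\circ h_3,$$
and such that the commutative square $sg_1=g_3f_2$ is isomorphic to the underlying diagram of a coCartesian square.
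\end{proposition}
\begin{proof}
We first lift $(f_1,f_2)$ to $\DD([2])$, up to isomorphism. By strongness we may assume that $f_1$ underlies an object $F\in\DD([1])$. As $\{1\}$ is reflective in $[1]$, Lemma \ref{lem_restrict} provides a cocone $c\colon F\to p^\ast Z$ with $c_1=f_2$. Strongness for $J=[1]$ lifts $c$ to an object of $\DD(\square)$, and its restriction to $00<01<11$ is the desired lift.

By Proposition \ref{prop_base}, this lift is isomorphic to the base of a staircase $E$. Put $Q_i=q_i^\ast E$. The assertion is invariant under isomorphisms of the data, so by the last part of Lemma \ref{lem_fill} we may assume that $(f_i,g_i,h_i)=\Delta(Q_i)$ for $i=1,2,3$. The underlying diagram of $E$ then defines $s$ and $t$:
$$\xymatrix{
X\ar[r]^{f_1}\ar[d]&Y\ar[r]^{f_2}\ar[d]^{g_1}&Z\ar[d]^{g_3}\\
0\ar[r]&C_1\ar[r]^{s}\ar[d]&C_3\ar[d]^{t}\\
&0\ar[r]&C_2}$$
Since $Q_1$ and $Q_3$ are coCartesian, so is the upper right square, by Lemma \ref{lem_squares} i). Since this square and $Q_2$ are coCartesian, so is $Q_4$. Thus $Q_4$ is a cofiber square as well. The inequalities $q_1\leq q_3\leq q_2\leq q_4$ induce morphisms of cofiber squares, and hence morphisms of triangles
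$$\Delta(Q_1)\xrightarrow{(\id,f_2,s)}\Delta(Q_3)\xrightarrow{(f_1,\id,t)}\Delta(Q_2)\xrightarrow{(g_1,g_3,\id)}\Delta(Q_4).$$
The first two give the four equations. The third shows that $\Delta(Q_4)=(s,t,\Sigma g_1\circ h_2)$.
\end{proof}

\section{Stable derivators}\label{sec_stable}

\subsection{Additivity}

\begin{definition}
A derivator is \emph{stable} if it is strong and pointed and its Cartesian squares are the same as its coCartesian squares.
\end{definition}

Throughout this section $\DD$ is stable. We begin with two formal consequences.

\begin{lemma}\label{lem_stable}
\leavevmode
\begin{itemize}
\item[i)] The functor $\Sigma\colon\DD(e)\to\DD(e)$ is an equivalence.
\item[ii)] Let $M$ be a small category. Zero objects, coCartesian squares, and Cartesian squares of $\DD^M$ are preserved and jointly detected by the evaluations at $m\in M$. In particular, $\DD^M$ is stable.
\end{itemize}
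\end{lemma}
\begin{proof}
i) The suspension squares are also the Cartesian squares which vanish at $10$ and $01$. By Proposition \ref{prop_base} and its dual, both $S\mapsto S_{00}$ and $S\mapsto S_{11}$ are equivalences from suspension squares to $\DD(e)$.

ii) Evaluations preserve initial and terminal objects. By (Der2), $\DD(M)$ is therefore pointed, and its zero objects are detected pointwise. The claim about squares follows from Lemma \ref{lem_induced} ii), Proposition \ref{prop_shift}, and their duals.
\end{proof}

Here is the first application of the octahedron.

\begin{lemma}\label{lem_retraction}
Let $X\xrightarrow{f}Y\xrightarrow{g}Z\to\Sigma X$ be distinguished and let $r\colon Y\to X$ satisfy $rf=\id$. Then $\mat{r\\g}\colon Y\to X\times Z$ is invertible.
\end{lemma}
\begin{proof}
Apply Proposition \ref{prop_octa} to $f_1=f$ and $f_2=r$, with \eqref{S0} as the triangle on $f_3=\id$. We obtain a coCartesian square whose underlying diagram is, up to isomorphism,
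$$\xymatrix@-0.6pc{Y\ar[r]^r\ar[d]_g&X\ar[d]\\Z\ar[r]&0.}$$
By stability this square is Cartesian, and the dual of Lemma \ref{lem_squares} iii) applies.
\end{proof}

We use the following elementary fact \cite[Section VIII.2]{maclane}. Suppose that a pointed category has finite products and coproducts and that all $\mat{1&0\\0&1}\colon X\sqcup Y\to X\times Y$ are invertible. Then its morphism sets are canonically commutative monoids, composition is bilinear, and morphisms between biproducts compose by matrix multiplication. A functor between such categories which preserves finite products also preserves sums of morphisms.

\begin{proposition}\label{prop_additive}
For every small category $J$, the category $\DD(J)$ is additive.
\end{proposition}
\begin{proof}
Replacing $\DD$ by $\DD^J$, we may assume $J=e$. For any $f\colon Y\to X$, the morphism $(1\ \ f)$ is a retraction of $\iota_1\colon X\to X\sqcup Y$. By Lemma \ref{lem_retraction} applied to \eqref{S1},
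$$\begin{pmatrix}1&f\\0&1\end{pmatrix}\colon X\sqcup Y\longrightarrow X\times Y$$
is invertible. The case $f=0$ shows that $\DD(e)$ has biproducts. The case $f=\id_X$ provides $a,b\colon X\to X$ with $\mat{1&1\\0&1}\mat{a\\b}=\mat{0\\1}$, and hence with $a+\id_X=0$. So every morphism $g$ with source $X$ has the additive inverse $ga$.
\end{proof}

We now write $\oplus$ for biproducts. Being an equivalence, $\Sigma$ is an additive functor.

\subsection{The triangulated structures}

We equip $\DD(J)=\DD^J(e)$ with the suspension functor and the distinguished triangles of the stable derivator $\DD^J$ (Definition \ref{def_dist}).

\begin{theorem}\label{thm_main}
For every stable derivator $\DD$ and every small category $J$, these data make $\DD(J)$ a triangulated category.
\end{theorem}

Let us recall what has to be shown. A triangulated category is an additive category with a self-equivalence $\Sigma$ and a class of distinguished triangles subject to four axioms.
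\begin{itemize}
\item[(T1)] The class is closed under isomorphisms, contains the triangles \eqref{S0}, and contains a triangle on every morphism.
\item[(T2)] A triangle $(f,g,h)$ is distinguished if and only if $(g,h,-\Sigma f)$ is.
\item[(T3)] A commutative square between the first morphisms of two distinguished triangles extends to a morphism of triangles.
\item[(T4)] For composable $f_1,f_2$ and distinguished triangles on $f_1$, $f_2$, and $f_2f_1$, there is a distinguished triangle $(s,t,\Sigma g_1\circ h_2)$ satisfying the four equations of Proposition \ref{prop_octa}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We may assume $J=e$. The category is additive by Proposition \ref{prop_additive}, and $\Sigma$ is an equivalence by Lemma \ref{lem_stable}. Axioms (T1) and (T3) hold by Definition \ref{def_dist} and Lemmas \ref{lem_fill} and \ref{lem_split}, and (T4) holds by Proposition \ref{prop_octa}. Only (T2) remains.

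Let $X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}\Sigma X$ be distinguished. We factor $f=\pi_2\circ\mat{1\\f}$ and apply Proposition \ref{prop_octa} to the following triangles:
\begin{align*}
(f_1,g_1,h_1)\colon&\quad X\xrightarrow{\mat{1\\f}}X\oplus Y\xrightarrow{(-f\ \ 1)}Y\longrightarrow\Sigma X,\\
(f_2,g_2,h_2)\colon&\quad X\oplus Y\xrightarrow{\ \pi_2\ }Y\longrightarrow\Sigma X\xrightarrow{\ \Sigma\iota_1\ }\Sigma(X\oplus Y),\\
(f_3,g_3,h_3)\colon&\quad X\xrightarrow{\ f\ }Y\xrightarrow{\ g\ }Z\xrightarrow{\ h\ }\Sigma X.
\end{align*}
The first is \eqref{S1} transported along the automorphism $\mat{1&0\\f&1}$ of $X\oplus Y$, and the second is \eqref{S2}. We obtain a distinguished triangle $Y\xrightarrow{s}Z\xrightarrow{t}\Sigma X\to\Sigma Y$, whose three morphisms are
\begin{align*}
s&=sg_1\iota_2=g\pi_2\iota_2=g,\\
t&=\Sigma\pi_1\circ h_2t=\Sigma(\pi_1f_1)\circ h=h,\\
\Sigma g_1\circ h_2&=\Sigma(g_1\iota_1)=-\Sigma f.
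\end{align*}
Thus $(g,h,-\Sigma f)$ is distinguished.

Conversely, assume that $(g,h,-\Sigma f)$ is distinguished, and choose a distinguished triangle $(f,g',h')$. Rotating the former twice and the latter three times, we find that $(-\Sigma f,-\Sigma g,-\Sigma h)$ and $(-\Sigma f,-\Sigma g',-\Sigma h')$ are distinguished. Lemma \ref{lem_fill} gives an isomorphism $(\id,\id,c)$ between them. As $\Sigma$ is fully faithful, $c=\Sigma w$ for some $w$, and $(\id,\id,w)$ is an isomorphism between $(f,g,h)$ and $(f,g',h')$. Hence $(f,g,h)$ is distinguished.
\end{proof}

\subsection{Exact morphisms}

A \emph{morphism} $F\colon\DD\to\DD'$ of derivators is a pseudo-natural transformation. It consists of functors $F_J\colon\DD(J)\to\DD'(J)$ and natural isomorphisms $u^\ast F_K\cong F_Ju^\ast$ which respect identities, composition, and natural transformations. In particular, $F$ commutes with the formation of underlying diagrams. We suppress these isomorphisms from the notation.

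We call a morphism of stable derivators \emph{exact} if $F_e$ preserves zero objects and $F_\square$ sends coCartesian squares to coCartesian squares. This covers all morphisms which are left or right exact in the sense of \cite{groth}.

\begin{proposition}\label{prop_exact}
Let $F\colon\DD\to\DD'$ be an exact morphism of stable derivators. Then every $F_J$ is additive, and there is a canonical isomorphism $\sigma\colon F_J\Sigma\to\Sigma F_J$ which makes $F_J$ an exact functor of triangulated categories.
\end{proposition}
\begin{proof}
By Lemma \ref{lem_stable} ii), the induced morphism $\DD^J\to\DD'^J$ is exact, so we may assume $J=e$. The morphism $F$ preserves suspension squares and cofiber sequences, since these are defined by the vanishing of entries and by coCartesian squares. Because $S\mapsto S_{00}$ is an equivalence, there is a unique natural isomorphism $\sigma$ with
$$\sigma_{S_{00}}\circ F\theta_S=\theta_{FS}$$
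for all suspension squares $S$. If a cofiber sequence $R$ has the triangle $(f,g,h)$, then this equation for its outer square shows that $FR$ has the triangle $(Ff,Fg,\sigma\circ Fh)$. So $(F,\sigma)$ preserves distinguished triangles.

Finally, apply Lemma \ref{lem_retraction} to the image of \eqref{S1} and the retraction $F\pi_1$. It shows that the canonical morphism $F(X\oplus Y)\to FX\times FY$ is invertible, so $F$ is additive.
\end{proof}

\begin{corollary}\label{cor_exact}
For a stable derivator $\DD$ and a functor $u\colon J\to K$, the functors $u^\ast$, $u_!$, and $u_\ast$ between $\DD(J)$ and $\DD(K)$ are canonically exact.
\end{corollary}
\begin{proof}
By Proposition \ref{prop_exact}, it suffices to extend each of them to an exact morphism between $\DD^J$ and $\DD^K$. The functors $(u\times\id_A)^\ast$ form a morphism $\DD^K\to\DD^J$, which is exact by Lemma \ref{lem_stable} ii).

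Next put $F_A=(u\times\id_A)_!$ and let $v\colon A'\to A$ be a functor. By Proposition \ref{prop_shift}, with $A$ and $A'$ in the role of $M$, the unit $Y\to(u\times\id_A)^\ast F_AY$ remains universal after restriction along $\id_J\times v$. The adjoint of this restriction is thus an isomorphism $F_{A'}v^\ast Y\to v^\ast F_AY$. The coherence conditions for these isomorphisms are equations between morphisms out of an object $F_{A'}Y'$. They hold because, by construction, both sides have the same adjoint. So $F\colon\DD^J\to\DD^K$ is a morphism of derivators. Its components are left adjoints and hence preserve zero objects. It preserves coCartesian squares since, for the inclusion $i\colon\push\to\square$,
$$(u\times\id)_!\,(\id\times i)_!\ \cong\ (u\times i)_!\ \cong\ (\id\times i)_!\,(u\times\id)_!.$$
Dually, the functors $(u\times\id_A)_\ast$ form a morphism which preserves zero objects and Cartesian squares, and which is therefore exact.
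\end{proof}

\end{document}
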